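\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Odd and fractional periodic resonances need no tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a weakly damped pendulum must be shaken to
lock onto an arbitrary rational multiple $m/n$ of the excitation
period. For every direction of the pivot motion, and all but finitely
many of the frequencies at which the resonance is possible, we prove
that a stable oscillation is born at an amplitude proportional to
$\beta^{1/N}$. Here $\beta$ is the friction, and $N$ is $n$ or $2n$
according to symmetry. For $N=2$ we obtain the threshold explicitly
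and show that no frequency is exceptional. In particular, all odd
resonances occur under purely vertical excitation. For $N=3$ we show
that exceptional frequencies do exist.
\end{abstract}

\maketitle

\section{Introduction}
A nonlinear oscillator can resonate with a periodic drive whenever the
two periods are commensurate. Friction decides which of these
resonances are seen, since each one needs a minimum drive to make up
for its losses. A standard setting for this competition is the
pendulum with a vibrating pivot,
\begin{equation}\label{pend}
\ddot\theta+\beta\dot\theta+\sin\theta
+P\cos(\Omega t)\sin(\theta-\phi)=0,
\end{equation}
where $\beta$ is the friction, and $P$, $\Omega$ and $\phi$ are the
amplitude, the frequency and the tilt of the excitation. In an $m/n$
resonance the pendulum completes $n$ oscillations while the pivot
completes $m$.

For $\phi=0$, Koch and Leven \cite{koch} obtained the thresholds of
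the even resonances ($n=1$, $m$ even) from the Melnikov subharmonic
function. Wright, Bartuccelli and Gentile \cite{wright} noted that all
the other oscillations require $\beta=O(P^2)$. Depetri, Sartorelli,
Marin and Baptista \cite{tilted} showed that a tilt produces odd
resonances at first order, with a threshold that diverges as
$\phi\to0$. They also found a $5/2$ resonance numerically, which first
order does not explain. Odd oscillations are nevertheless known in the
vertical case, from topological and approximate arguments
\cite{clifford,butikov}. A later study \cite{chaos} reported two
degenerate period-3 attractors at $\phi=0$, whose saddle-node loci
split under a small tilt, and pointed out that the first-order method
cannot predict them. A general theory to all orders is due to Gentile,
Bartuccelli and Deane \cite{gbd}. It expresses the threshold through
the first nonzero term of a series, but does not say which term this
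is, or that there is one. Related scaling laws were conjectured for a
quartic oscillator in Ref.~\cite{quartic}. At which order, then, does
each resonance of the pendulum actually appear?

We answer this question for all coprime $m,n\geq1$ and all
$0\leq\phi\leq\pi/2$. Let
\begin{equation}\label{N}
N=\begin{cases}
2n, & \phi=0 \text{ and $m$ odd, or } \phi=\pi/2 \text{ and $m+n$ odd},\\
n, & \text{otherwise}.
\end{cases}
\end{equation}
We prove that, for all but finitely many $\Omega\in(0,m/n)$, exactly
$N/n$ stable $m/n$ oscillations are created in saddle-node
bifurcations at $P=R$, where
\begin{equation}\label{R}
R=2\left(\frac{\beta}{2|C|}\right)^{1/N}\left[1+O(\beta^{1/N})\right]
\qquad(\beta\to0)
\end{equation}
and $C\neq0$ depends on $m/n$, $\phi$ and $\Omega$. The main work is
to show that $C$ does not vanish. For $N=2$ we do this at every
frequency, by an explicit formula. This gives the loci of the odd
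resonances of the vertical pendulum and of the half-integer resonances
of the tilted one, and shows that every integer resonance occurs for
every tilt and every $\Omega<m$. For higher $N$ we use the limit in
which the oscillation approaches the separatrix, and we show by an
example that the finite exceptional set cannot be removed. Finally, we
derive the splitting of the odd resonances under a small tilt.

\section{Equations of motion}
For $P=\beta=0$ the energy $h=\dot\theta^2/2-\cos\theta$ is conserved,
and the oscillations are
\begin{equation}
\sin(\theta_0/2)=k\sn(t,k),\qquad \dot\theta_0=2k\cn(t,k),
\qquad h=2k^2-1,
\end{equation}
with $0<k<1$. We write $K$ and $E$ for the complete elliptic
integrals, $k'^2=1-k^2$ and $K'=K(k')$. The period is $T=4K$, with
$\ud T/\ud h>0$, and the frequency is $\omega=\pi/(2K)$. The resonance
condition
\begin{equation}
\Omega=s\omega,\qquad s=m/n,
\end{equation}
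determines one $k$ for each $\Omega\in(0,s)$. The common period is
$\mathcal T=nT=2\pi m/\Omega$, and $\av{\cdot}$ denotes the average
over it.

By an $m/n$ oscillation we mean a $\mathcal T$-periodic solution of
Eq.~\eqref{pend} in a fixed small $C^1$ neighborhood of the time
translates of $\theta_0$. Solutions belonging to the same cycle of the
stroboscopic map are counted once. All statements about them refer to
fixed $s$ and $\Omega$ and to sufficiently small $P,\beta>0$. The tilt
is also fixed, except in Section~\ref{weak}.

\section{Melnikov subharmonic function of order $N$}\label{mel}
We first reduce the problem to the coefficient $C$. The reduction is
of a standard kind: as in Refs.~\cite{chow,gbd}, we prescribe the
phase of the excitation and treat the friction as an unknown $b$.
Consider
\begin{equation}\label{complex}
\ddot\theta+b\dot\theta+\sin\theta+
(\epsilon e^{i\Omega t}+\bar\epsilon e^{-i\Omega t})\sin(\theta-\phi)=0,
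\qquad \theta=\theta_0+\xi,\qquad \av{\xi\dot\theta_0}=0,
\end{equation}
with $\xi$ of period $\mathcal T$ and with $\epsilon,\bar\epsilon$
independent complex parameters. The linearization
\begin{equation}\label{L}
L(\xi,b)=\big(\ddot\xi+\xi\cos\theta_0+b\dot\theta_0,\
\av{\xi\dot\theta_0}\big)
\end{equation}
is a Fredholm operator of index zero from $H^2\times\mathbb C$ to
$L^2\times\mathbb C$. Suppose that $L(\xi,b)=0$. Averaging against
$\dot\theta_0$ gives $b=0$. Since $\ud T/\ud h\neq0$, the periodic
solutions of the variational equation are multiples of $\dot\theta_0$,
so $\xi=0$. Thus $L$ is invertible, and Eq.~\eqref{complex} has a
unique small solution $(\xi,b)$, analytic in $\epsilon$,
$\bar\epsilon$ and $\phi$.

Take $\epsilon=Pe^{i\psi}/2$ and $\bar\epsilon=Pe^{-i\psi}/2$, and put
$\theta_\psi(t)=\theta(t-\psi/\Omega)$. Every $m/n$ oscillation has a
translate near $\theta_0$ that obeys the constraint in
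Eq.~\eqref{complex}. The $m/n$ oscillations are therefore exactly the
functions $\theta_\psi$ with $b(P,\psi)=\beta$.

Replacing $\theta(t)$ by $\theta(t+T)$ multiplies $\epsilon$ by
$e^{2\pi is}$. Replacing it by $-\theta(t+T/2)$ multiplies $\epsilon$
by $e^{i\pi s}$ if $\phi=0$, and by $-e^{i\pi s}$ if $\phi=\pi/2$. The
number $N$ in Eq.~\eqref{N} is the order of the relevant root of
unity. By uniqueness, $b$ has period $2\pi/N$ in $\psi$. The
coefficient of $P^j$ in $b$ is a trigonometric polynomial of degree at
most $j$, so it is constant for $j<N$. Next, the action
\[
\mathcal A(\psi)=\av{\dot\theta_\psi^2/2+\cos\theta_\psi
+P\cos(\Omega t)\cos(\theta_\psi-\phi)}
\]
is periodic in $\psi$, and the equation of motion gives
\[
\partial_\psi\mathcal A=b\av{\dot\theta_\psi\,\partial_\psi\theta_\psi}
=-b\big[\av{\dot\theta_0^2}/\Omega+O(P)\big].
\]
The first nonzero coefficient of $b$ must then have zero mean in
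$\psi$. It follows that
\begin{equation}\label{b}
b(P,\psi)=2(P/2)^N\,\mathrm{Re}\,(Ce^{iN\psi})+O(P^{N+1}),
\end{equation}
and this expansion may be differentiated in $\psi$.

For the stability, let $\Pi$ be the time-$\mathcal T$ map of
Eq.~\eqref{pend} and $Y(\psi)$ the initial point of $\theta_\psi$.
Differentiating the fixed point equation and multiplying by the
adjugate matrix, we get
\[
\det(1-D\Pi)\,\partial_\psi Y
=(\partial_\psi b)\,\mathrm{adj}(1-D\Pi)\,\partial_\beta\Pi .
\]
Use as local coordinates the time $\tau$ along the free orbit and the
energy $h$. At $P=\beta=0$ we have
$\Pi(\tau,h)=(\tau+\mathcal T-nT(h),h)$ and
$\partial_\psi Y=(-1/\Omega,0)$, and the $h$ component of
$\partial_\beta\Pi$ is $-\mathcal T\av{\dot\theta_0^2}$. Hence
\begin{equation}\label{det}
\det(1-D\Pi)=-\Big[n\Omega\mathcal T\av{\dot\theta_0^2}
\frac{\ud T}{\ud h}+O(P)\Big]\partial_\psi b .
\end{equation}
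The two multipliers are close to $1$ and their product is
$e^{-\beta\mathcal T}<1$. The solution is thus asymptotically stable
where $\partial_\psi b<0$ and a saddle where $\partial_\psi b>0$. A
nondegenerate positive maximum of $b$ is a saddle-node bifurcation.

The curve $Y(\psi)$ is $C^1$ close to the free orbit, and is traversed
once as $\psi$ increases by $2\pi s$. The stroboscopic map shifts
$\psi$ by $-2\pi$. Its cycles therefore have $m$ points and are
labeled by $\psi$ modulo $2\pi/n$, an interval containing $N/n$
periods of $b$. From Eq.~\eqref{b} we conclude the following.

\emph{If $C\neq0$, there is a threshold $R$ of the form \eqref{R}. For
$P<R$ there is no $m/n$ oscillation. For $P>R$ there are exactly $N/n$
asymptotically stable ones and $N/n$ saddles, which merge in pairs at
$P=R$.}

To compute $C$ we may set $\bar\epsilon=0$, so that
$b=C\epsilon^N+O(\epsilon^{N+1})$. We do so in the next two sections.
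A complex time shift of size $O(\epsilon)$ then multiplies $\epsilon$
by $1+O(\epsilon)$ and leaves $C$ unchanged. We can therefore replace
the constraint in Eq.~\eqref{complex} by any other condition that
fixes the time origin.

\section{Integer and half-integer resonances}\label{second}
Let $(I,\vartheta)$ be action-angle variables, with
$\vartheta=\omega t$ on $\theta_0$, and define
\begin{equation}\label{defs}
a=\omega K',\qquad \mu=\frac{E-k'^2K}{K\omega^2},\qquad
\eta=\frac{k^2k'^2}{\omega^4},\qquad
c=\av{\cos\theta_0}=\frac{2E}{K}-1 .
\end{equation}
Then $I=\av{\dot\theta_0^2}/\omega=4\mu\omega$. Legendre's relation
gives $\ud k/\ud a=-kk'^2/\omega^2$, and the usual derivatives of $K$
and $E$ \cite{nist} become
\begin{equation}\label{der}
\partial_a\omega=\mu\omega,\qquad \partial_ah=-4\eta\omega^2,\qquad
\partial_ac=2\omega^2(\mu^2+\eta),\qquad
\partial_I=-\frac{1}{4\eta\omega}\,\partial_a .
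\end{equation}
For $l\neq0$ put
\[
(\sigma_l,u_l,\gamma_l)=\begin{cases}
(\csch la,\ \coth la,\ \cos\phi), & l \text{ even},\\
(\sech la,\ \tanh la,\ i\sin\phi), & l \text{ odd}.
\end{cases}
\]
Since $\cos\theta_0=1-2k^2\sn^2$ and $\sin\theta_0=-\ddot\theta_0$, the
Fourier series of $\sn^2$ and $\cn$ (Ref.~\cite{nist}, Sec.~22.11) give
\begin{equation}\label{U}
U\equiv\cos(\theta-\phi)=\sum_lU_le^{-il\vartheta},\qquad
U_0=c\cos\phi,\qquad U_l=2\omega^2\gamma_l\,l\sigma_l .
\end{equation}
Parseval's identity for $\dot\theta_0$ and the hyperbolic addition
formulas give
\begin{equation}\label{add}
\mu=\sum_{l\ \mathrm{odd}}\sigma_l^2,\qquad
\sigma_j\sigma_l=\sigma_{j+l}(u_j+u_l).
\end{equation}
Sums run over both signs of the index unless stated otherwise. The
equations of motion are
\begin{equation}\label{aa}
\dot I=\epsilon e^{i\Omega t}\partial_\vartheta U-b\dot\theta^2/\omega,
\qquad
\dot\vartheta=\omega-\epsilon e^{i\Omega t}\partial_IU+O(b).
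\end{equation}

For $N=1$, averaging the first equation gives $CI=-imU_m$, that is,
\begin{equation}\label{first}
C=-\frac{i\gamma_m\Omega^2\sigma_m}{2\mu\omega},\qquad
R\simeq\frac{4\beta(E-k'^2K)}{\pi\Omega^2}\times
\begin{cases}\sinh(\Omega K')/\cos\phi, & m\text{ even},\\
\cosh(\Omega K')/\sin\phi, & m\text{ odd}.\end{cases}
\end{equation}
This is the case treated in Ref.~\cite{tilted}, where the odd
threshold is expressed through a series.

The order $N=2$ occurs in three cases. In each one, let $\Lambda$ be
the set of harmonics present in $U$, and let $\Gamma$ be the common
value of $\gamma_j\gamma_l$ for $j,l\in\Lambda$ with $j+l=2s$:
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\hline
excitation & $s$ & $\Lambda$ & $\Gamma$\\ \hline
vertical, $\phi=0$ & odd & even integers & $1$\\
horizontal, $\phi=\pi/2$ & even & odd integers & $-1$\\
tilted, $0<\phi<\pi/2$ & $1/2,\,3/2,\dots$ & all integers &
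$i\sin\phi\cos\phi$\\ \hline
\end{tabular}
\end{center}
Since $s\notin\Lambda$, the frequencies $D_l=(s-l)\omega$ do not
vanish. The periodic corrections of order $\epsilon$ in
Eq.~\eqref{aa} are
\[
I_1=-\sum_{l\in\Lambda}\frac{lU_l}{D_l}e^{iD_lt},\qquad
\vartheta_1=i\sum_{l\in\Lambda}\Big(\frac{\partial_IU_l}{D_l}
+\frac{lU_l\,\partial_I\omega}{D_l^2}\Big)e^{iD_lt}.
\]
At order $\epsilon^2$, the condition $\av{\dot I}=0$ reads
$CI=\av{e^{i\Omega t}(I_1\partial_I\partial_\vartheta U+
\vartheta_1\partial_\vartheta^2U)}$, or
\begin{equation}\label{sum}
CI=i\sum_{j+l=2s}j\left[
\frac{lU_l\,\partial_IU_j-jU_j\,\partial_IU_l}{D_l}
-\frac{jl\,U_jU_l\,\partial_I\omega}{D_l^2}\right].
\end{equation}
The bracket is symmetric in $j$ and $l$, because $D_j=-D_l$. The
factor $j$ in front of it may thus be replaced by $s$.

The sum \eqref{sum} contains contributions of both signs, and we now
rearrange it so that its sign can be read off. Let $v_l=1-u_l^2$,
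which is $-\sigma_l^2$ for even $l$ and $\sigma_l^2$ for odd $l$, and
let
\[
g(l)=l(2s-l)\Big[3+\frac{s^2}{(s-l)^2}\Big]
=\frac{s^4}{(s-l)^2}+g_0(l),\qquad g_0(l)=-s^2+6sl-3l^2 .
\]
We use Eqs.~\eqref{der} and \eqref{add}, together with
$\partial_aU_l=(2\mu-lu_l)U_l$. For $jl\neq0$ the bracket equals
\[
\frac{\Gamma\omega^2\sigma_{2s}}{\eta}
\Big[\mu g(l)(u_j+u_l)+j^2l^2\,\frac{v_l-v_j}{s-l}\Big].
\]
For $jl=0$ it equals the same prefactor times $4s(\mu^2+\eta)$. Write
$u_l=\sgn l+(u_l-\sgn l)$ and use the symmetry between $j$ and $l$.
This gives
\begin{equation}\label{C2}
C=\frac{i\Gamma\Omega\,\sigma_{2s}}{2\mu\eta}\,X,
\end{equation}
with
\begin{equation}\label{X}
X=\mu\sum_{0<l<2s}g(l)+\sum_{l\neq0}\Big[\mu g(l)(u_l-\sgn l)
+\frac{l^2(2s-l)^2}{s-l}v_l\Big]+4\chi s(\mu^2+\eta).
\end{equation}
Here $l\in\Lambda$, and $\chi$ is $1$ if $0\in\Lambda$ and $0$
otherwise. The term $l=2s$ of the second sum is zero.

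The reflection $l\to2s-l$ shows that
$\sum_{0<l<2s}(s-l)^{-2}-\sum_{l\neq0}(s-l)^{-2}\sgn l=-\chi/s^2$. We
apply this to the part $s^4/(s-l)^2$ of $g$, and then pair $l$ with
$-l$. With $Z=\sum_{l\neq0}l(u_l-\sgn l)$, so that
$\partial_aZ=\sum_{l\neq0}l^2v_l$, we obtain
\begin{equation}\label{X2}
\begin{split}
X={}&\mu\Big[\sum_{0<l<2s}g_0(l)-\chi s^2\Big]
+3s(2\mu+\partial_a)Z+4\chi s(\mu^2+\eta)\\
&+s^3\sum_{l\neq0}\Big[\frac{2\mu s^2\,lu_l}{(s^2-l^2)^2}
+\frac{l^2v_l}{s^2-l^2}\Big].
\end{split}
\end{equation}
The first bracket is an elementary sum. It equals $s^3-2s$ in the
vertical case, $s^3+s$ in the horizontal case, and the sum of these
two expressions in the tilted case.

The contributions $Z_e$ and $Z_o$ of even and odd $l$ to $Z$ have
closed forms. Divide the second Fourier coefficient of
$\cos^2\theta_0$ by that of $\cos\theta_0$. Squaring the series of
$\cos\theta_0$ with the help of Eq.~\eqref{add}, we find that the
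ratio is $2c+4\omega^2Z_e$. Squaring that of $\sin\theta_0$ gives
$\omega^2(4Z_o+2)$. The identity
$\partial_t^2\cos\theta_0=1-2h\cos\theta_0-3\cos^2\theta_0$ gives
$(4\omega^2-2h)/3$. Therefore
\[
\omega^2(Z_e-\tfrac13)=-\tfrac16(3c+h),\qquad
\omega^2(Z_o+\tfrac16)=-\tfrac16h .
\]
Differentiating with Eq.~\eqref{der}, we have
\[
3(2\mu+\partial_a)Z_e=2\mu-3\mu^2-\eta,\qquad
3(2\mu+\partial_a)Z_o=2\eta-\mu .
\]
We insert these in Eq.~\eqref{X2}. In the odd part we absorb the
remaining term $\mu s^3$ into the series by Eq.~\eqref{add}. The
result is $X=X_e$, $X=X_o$ and $X=X_e+X_o$ in the vertical, horizontal
and tilted cases, respectively, where
\begin{align}
X_e&=s(\mu^2+3\eta)+\mu s^3+2s^3\sum_{l=2,4,\dots}
\frac{s^2l\,(\mu\sinh2la-l)+l^4}{(l^2-s^2)^2\sinh^2la},\label{Xe}\\
X_o&=2s\eta+2s^5\sum_{l=1,3,\dots}
\frac{l\,(\mu\sinh2la-l)+s^2}{(l^2-s^2)^2\cosh^2la}.\label{Xo}
\end{align}

Comparing the sum in Eq.~\eqref{add} with an integral, we find
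$\mu\geq(1-\tanh a)/a$. Hence
\[
\mu\sinh4a\geq4e^{-a}\cosh(2a)\,\frac{\sinh a}{a}>2 .
\]
Since $\sinh(2la)/l$ increases with $l$, we have $\mu\sinh2la>l$ for
all $l\geq2$, so all those terms are positive. The term $l=1$ is
positive when $s>1$. The only other case in which it is present is
$s=1/2$. There it is at least $-\sigma_1^2/12\geq-\mu/24$, and is
outweighed by the term $\mu s^3=\mu/8$ of $X_e$. Thus $X>0$ in every
case, which proves the following.

\emph{For $N\leq2$, the coefficient $C$ has no zeros in $0<\Omega<s$.
For $N=2$ the thresholds are, up to a factor $1+O(\sqrt\beta)$,}
\begin{align}
R&=2\sqrt{\frac{\beta\mu\eta\sinh(2\Omega K')}{\Omega X_e}}
&&(\phi=0,\ s\text{ odd}),\label{Rv}\\
R&=2\sqrt{\frac{\beta\mu\eta\sinh(2\Omega K')}{\Omega X_o}}
&&(\phi=\pi/2,\ s\text{ even}),\label{Rh}\\
R&=2\sqrt{\frac{2\beta\mu\eta\cosh(2\Omega K')}
{\Omega(X_e+X_o)\sin2\phi}}
&&(0<\phi<\pi/2,\ 2s\text{ odd}).\label{Rt}
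\end{align}

With $s=3$, Eq.~\eqref{Rv} is the weak-damping locus of a pair of
period-3 attractors, as reported in Ref.~\cite{chaos}. With $s=5/2$,
Eq.~\eqref{Rt} is that of the fractional resonance found in
Ref.~\cite{tilted}. As a check, take $s=1$ and $k\to0$. Then
$\mu\sim k^2/2$, $\eta\sim k^2$, $\sinh2a\sim8/k^2$ and
$X_e\sim4k^2$. Equation~\eqref{Rv} reduces to $R=2\sqrt\beta$, the
familiar threshold of the second Mathieu tongue.

\section{Resonances of arbitrary order}\label{all}
We now fix any $s$ and $\phi$ with $N\geq2$ and let $k\to1$. Then
$K\to\infty$ and $\Omega=\pi s/(2K)\to0$. The resonant energy $h_0$
lies at a distance $\delta=1-h_0\sim32e^{-2K}$ from the separatrix. We
use the separatrix map of Zaslavsky, Filonenko and Chirikov
\cite{zf,chirikov}. Since we need its $N$th Taylor coefficient, we
derive it with error bounds on a complex domain.

Let $\Theta(\tau,h)$ be the free solution with $\Theta=0$ and
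$\Theta_\tau=\sqrt{2+2h}$ at $\tau=0$. The separatrix $\Theta(\tau,1)$
is real on the real axis and is bounded and analytic for
$|\mathrm{Im}\,\tau|\leq1$. We apply Gronwall's inequality first along
the real axis, near which $|\cos\theta|\leq5/4$, and then along
vertical segments. It shows that $\Theta$ is analytic in the domain
\[
|\mathrm{Re}\,\tau|\leq K+1,\qquad|\mathrm{Im}\,\tau|\leq1,\qquad
|h-1|\leq e^{-3K/2},
\]
and that there
\begin{equation}\label{gron}
(\Theta,\Theta_\tau)(\tau,h)-(\Theta,\Theta_\tau)(\tau,1)
=O\big(|h-1|e^{5K/4}\big).
\end{equation}
By Cauchy's estimate, $\Theta_h=O(e^{5K/4})$ on the disc in $h$ of
half that radius.

During the $r$th half swing, $|t-2rK|\leq K$, we introduce $x(t)$ and
$y(t)$ by
\[
(\theta,\dot\theta)=(-1)^r(\Theta,\Theta_\tau)(t-2rK-y,\ h_0+\delta x).
\]
Because $\Theta_\tau\Theta_{\tau h}-\Theta_{\tau\tau}\Theta_h=1$, the
exact equations of motion are
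\begin{equation}\label{xy}
\delta\,\dot x=f\Theta_\tau,\qquad\dot y=f\Theta_h,\qquad
f=-b\Theta_\tau-\epsilon e^{i\Omega t}\sin[\Theta-(-1)^r\phi].
\end{equation}
Suppose that $b=O(\delta)$ and $\epsilon=O(\delta K^2)$, and that $x$
and $y$ start in a small fixed complex disc. Then $f=O(\delta K^2)$.
During the half swing $x$ remains $O(K^3)$ and $y$ changes by
$O(K^3e^{-3K/4})$, so the solution stays in the domain above. In
integrating $\dot x$ we may freeze $y$, replace $\Theta$ by the
separatrix and extend the integral to the whole line. By
Eq.~\eqref{gron}, the total error is at most a power of $K$ times
$e^{-3K/4}$, hence $O(e^{-K/2})$. On the separatrix
$\int\Theta_\tau^2\,\ud\tau=8$, and
\[
\int_{-\infty}^{\infty}e^{i\Omega\tau}\,
\partial_\tau\cos[\Theta-(-1)^r\phi]\,\ud\tau
=2\pi\Omega^2\Big[\frac{-i\cos\phi}{\sinh(\pi\Omega/2)}
+\frac{(-1)^r\sin\phi}{\cosh(\pi\Omega/2)}\Big].
\]
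We pass to the next half swing with
$\Theta(\tau,h)=-\Theta(\tau-T(h)/2,h)$. This adds to $y$ the amount
$T(h)/2-2K=-\ln(1-x)+O(\delta K)$, by the logarithmic expansion of the
elliptic integral, which is valid for complex $|x|\leq1/2$.

For $\phi<\pi/2$ set
\[
J=-\frac{2\pi i\Omega^2\cos\phi}{\sinh(\pi\Omega/2)},\qquad
\kappa=i\tan\phi\tanh(\pi\Omega/2),\qquad\lambda=e^{i\pi s}.
\]
For $\phi=\pi/2$ set $J=2\pi\Omega^2\sech(\pi\Omega/2)$, $\kappa=0$
and $\lambda=-e^{i\pi s}$. Let $z=\epsilon J/\delta$,
$\rho=8b/\delta$ and $w_r=\lambda^r+\kappa(-\lambda)^r$. Bounded $z$
and $\rho$ satisfy the assumptions on $\epsilon$ and $b$ made above.
If $(x_{r-1},y_r)$ are the values at the start of the $r$th half
swing, a $\mathcal T$-periodic solution obeys
\begin{equation}\label{map}
\begin{split}
x_r-x_{r-1}&=zw_re^{i\Omega y_r}-\rho+O(e^{-K/2}),\\
y_{r+1}-y_r&=-\ln(1-x_r)+O(e^{-K/2}),
\end{split}
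\end{equation}
with $r$ taken modulo $2n$. The errors are analytic in
$(x_{r-1},y_r,z,\rho)$ on a polydisc independent of $K$, and they
vanish at its center. We fix the time origin by $y_0=0$.

Drop the errors for the moment, and regard $\Omega$ and $\kappa$ as
independent small parameters, keeping $\kappa=0$ if $\phi=0$ or
$\pi/2$. At $z=0$ the linearized equations are $x_r-x_{r-1}+\rho=0$
and $y_{r+1}-y_r=x_r$. Summing each over $r$ gives $\rho=0$ and
$x_r=0$, and then $y_r=0$. The truncated system thus has a unique
small solution, analytic in $(z,\Omega,\kappa)$. Let
$\rho_N(\Omega,\kappa)$ be the coefficient of $z^N$ in its component
$\rho$. The inverse of the linearization does not depend on $K$, so
restoring the errors changes the solution by $O(e^{-K/2})$ on a fixed
disc in $z$. By uniqueness the restored solution is that of
Section~\ref{mel}, and Cauchy's estimate gives
\begin{equation}\label{Casym}
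C=\frac\delta8\Big(\frac J\delta\Big)^N
\big[\rho_N(\Omega,\kappa)+O(e^{-K/2})\big].
\end{equation}

It remains to compute $\rho_N$. Denote the mean over $r$ by
$\av{\cdot}_r$. Since $N\geq2$ we have $\lambda\neq1$, and also
$\lambda\neq-1$ in the tilted case. Hence $\av{w_r}_r=0$, and the
truncated system gives $\rho=z\av{w_r(e^{i\Omega y_r}-1)}_r$. At
$\Omega=0$ we find $\rho=0$ and $x_r=\bar x+zW_r$, where $\bar x$ does
not depend on $r$ and
\[
W_r=\lambda^r[A+(-1)^r\kappa B],\qquad A=\frac{\lambda}{\lambda-1},
\qquad B=\frac{\lambda}{\lambda+1}.
\]
The term with $B$ is absent for $\phi=0$ and $\phi=\pi/2$. Summing by
parts,
\begin{equation}\label{parts}
\partial_\Omega\rho\big|_{\Omega=0}=i\av{(x_r-x_{r-1})y_r}_r
=i\av{x_r\ln(1-x_r)}_r=-i\sum_{j\geq2}\frac{\av{x_r^j}_r}{j-1}.
\end{equation}
A shift of $r$ multiplies $W_r$ by a primitive $N$th root of unity.
The shift is by two in the tilted case and by one otherwise. So
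$\av{W_r^j}_r=0$ for $0<j<N$, and the periodicity condition
$\av{\ln(1-x_r)}_r=0$ forces $\bar x=O(z^N)$. Equation~\eqref{parts}
now yields
\begin{equation}\label{rhoN}
\rho_N=-\frac{i\Omega}{N-1}\big[\av{W_r^N}_r+O(\Omega)\big].
\end{equation}

If $\lambda^N=1$, then $\av{W_r^N}_r=A^N+O(\kappa^2)$. The only other
case is the tilted one with $m$ odd. There $\lambda^N=-1$ and
$\av{W_r^N}_r=NA^{N-1}B\kappa+O(\kappa^3)$, so we must check that the
remainder in Eq.~\eqref{rhoN} also contains a factor $\kappa$. For
$\kappa=0$, the sequence $(x_{r+1},y_{r+1}-y_1)$ solves the truncated
system with the same $\rho$ and with $z$ replaced by
$\lambda e^{i\Omega y_1}z$. The lowest power $z^j$ present in $\rho$
must then satisfy $\lambda^j=1$, so $j\geq2N$. Thus
$\rho_N(\Omega,0)=0$, and the analytic function $\rho_N$ is divisible
by $\Omega\kappa$. Restoring the actual value of $\kappa$, we obtain
as $k\to1$
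\begin{equation}\label{Csep}
C=-\frac{i\Omega J^N}{8(N-1)\delta^{N-1}}\,[1+O(\Omega)]\times
\begin{cases}A^N, & \lambda^N=1,\\
NA^{N-1}B\kappa, & \lambda^N=-1.\end{cases}
\end{equation}
The error in Eq.~\eqref{Casym} has been absorbed, since $|\rho_N|$ is
at least a constant times $K^{-2}$. In particular, $C\neq0$ for all
$k$ close to $1$. For $N=2$, Eq.~\eqref{Csep} gives
$C\sim i\Omega^3/(2\delta)$ in the vertical case and
$C\sim-\pi\Omega^4\sin\phi\cos\phi/\delta$ in the tilted case. Both
agree with the limits of the independently derived Eq.~\eqref{C2}.

To pass to the other frequencies, use $\omega t$ as the time in
Eq.~\eqref{complex}, so that the period is $2\pi n$ for every $k$. The
operator $L$ then depends analytically on $k$ in a connected complex
neighborhood of $[0,1)$. It is a compact perturbation of the
invertible operator $(\xi,b)\mapsto(\ddot\xi-\xi,b)$. By the analytic
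Fredholm theorem (Ref.~\cite{rs}, Theorem VI.14), such a family has a
meromorphic inverse if it is invertible at one point. Each Taylor
coefficient of $(\xi,b)$ in $\epsilon$ is obtained by applying
$L^{-1}$ to a polynomial in the previous ones and their time
derivatives, with coefficients analytic in $k$. Hence $C$ is analytic
on $0<k<1$ and has at worst a pole at $k=0$. By Eq.~\eqref{Csep} it is
not identically zero, and its zeros cannot accumulate at any point of
$[0,1]$. This proves the general result.

\emph{For every $m/n$ and every $\phi$, the coefficient $C$ has
finitely many zeros in $0<\Omega<m/n$. At all other frequencies in
this interval, stable $m/n$ oscillations appear at the threshold
\eqref{R}.}

Zeros do occur, already for $N=3$. Take $\phi=0$ and $s=4/3$. For real
$\epsilon$, the substitution $\theta(t)\to-\overline{\theta(-t)}$
changes $b$ into $-\bar b$, so $C$ is purely imaginary. Here
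$A=e^{i\pi/6}/\sqrt3$ and $J\sim-4i\Omega$, and Eq.~\eqref{Csep} gives
\begin{equation}\label{plus}
C\sim\frac{4i\,\Omega^4}{3\sqrt3\,\delta^2}\qquad(k\to1).
\end{equation}
For $k\to0$ we use the energy balance
$b\av{\dot\theta^2}=-i\Omega\epsilon\av{e^{i\Omega t}\cos\theta}$,
which requires $\theta$ only up to order $\epsilon^2$. At these orders
$b$ does not enter. By symmetry, the coefficient of $\epsilon^j$ in
$\theta$ is $e^{ij\Omega t}$ times a series of odd harmonics of
$\omega t$. For $j=1,2$, the operator $\partial_t^2+\cos\theta_0$
remains invertible on such functions at $k=0$, because $4j/3$ is not
an integer. We may therefore expand in powers of $k$, and the term of
order $k^d$ contains harmonics of order at most $d$.

Put $p=ke^{-i\omega t}$ and $q=\epsilon e^{i\Omega t}$. The leading
term of the energy balance comes from the monomial $p^4q^2$ in
$\cos\theta$, to which only the part $i[pF(q)+p^3G(q)]$ of $\theta$
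contributes. The equation $\ddot\theta+(1+q)\sin\theta=0$ gives, for
the Taylor coefficients of $F$ and $G$,
\[
\big[(1-\tfrac{4j}3)^2-1\big]F_j=F_{j-1},\qquad
\big[(3-\tfrac{4j}3)^2-1\big]G_j=G_{j-1}+\tfrac16\big[(1+q)F^3\big]_j,
\]
with $F_0=1$ and $G_{-1}=0$. Thus
\[
F=1-\tfrac98q-\tfrac{81}{128}q^2+\cdots,\qquad
G=\tfrac1{48}-\tfrac{27}{128}q+\tfrac{1053}{2048}q^2+\cdots .
\]
The coefficient of $p^4q^2$ in $\cos\theta$ is
$[FG+F^4/24]_2=243/256$. Since $\av{\dot\theta_0^2}\sim2k^2$,
\begin{equation}\label{minus}
C\sim-\tfrac{81}{128}\,ik^2\qquad(k\to0).
\end{equation}
By Eqs.~\eqref{plus} and \eqref{minus}, the real function $C/i$
changes sign. Together with Eq.~\eqref{b}, this shows that \emph{at
some frequency in $(0,4/3)$, the $4/3$ resonance of the vertical
pendulum requires $P\geq\mathrm{const}\cdot\beta^{1/4}$, so that the
law $R\propto\beta^{1/3}$ fails there.}

\section{Weakly tilted excitation}\label{weak}
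Let $n=1$ and let $m$ be odd. The threshold is of order $\sqrt\beta$
at $\phi=0$, and of order $\beta$ at any fixed $\phi>0$. To connect
the two regimes, recall that $b$ is analytic in $\phi$. Its term of
order $P$ is given by Eq.~\eqref{first}, and its term of order $P^2$
differs from the vertical one by $O(P^2\phi)$. Uniformly in
$0\leq\phi\leq\pi/2$, and together with derivatives in $\psi$, we
therefore have
\begin{equation}\label{unfold}
b=Q_1\cos\psi-Q_2\sin2\psi+O\big(P(Q_1+Q_2)\big),
\end{equation}
where
\[
Q_1=\frac{\Omega^2P\sin\phi}{2\mu\omega\cosh(\Omega K')},\qquad
Q_2=\frac{\Omega X_eP^2}{4\mu\eta\sinh(2\Omega K')}.
\]
The form of the remainder relies on $X_e>0$.

The critical points of the leading part satisfy
$4Q_2\sin^2\psi-Q_1\sin\psi-2Q_2=0$. With
$\Delta=(Q_1^2+32Q_2^2)^{1/2}$, its local maxima have the values
\begin{equation}\label{pm}
\beta_\pm=\frac{\Delta\pm3Q_1}{4}
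\left[1-\Big(\frac{\Delta\mp Q_1}{8Q_2}\Big)^2\right]^{1/2},
\end{equation}
and its local minima have the opposite values. The maximum $\beta_+$
is always present, while $\beta_-$ is present only for $Q_1<2Q_2$. The
critical points are uniformly nondegenerate as long as $Q_1/Q_2$ stays
away from $2$. Equation~\eqref{det} then gives the following picture.

\emph{Uniformly in the tilt, period-$m$ oscillations exist precisely
for $\beta\leq\beta_+[1+O(P)]$. Suppose that $Q_1/Q_2$ is bounded away
from $2$. If $Q_1>2Q_2$, there is one attractor below this locus. If
$Q_1<2Q_2$, a second attractor joins it below a second saddle-node
locus, $\beta=\beta_-[1+O(P)]$.}

At $\phi=0$ the two loci coincide, $\beta_\pm=Q_2$, and we recover
Eq.~\eqref{Rv}. For $Q_1\gg Q_2$ we have $\beta_+\simeq Q_1$, which is
Eq.~\eqref{first}. The splitting of the loci, and the loss of one
attractor beyond a small tilt, are the behavior reported for $m=3$ in
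Ref.~\cite{chaos}. Here they follow for every odd $m$, with a critical
tilt proportional to $P$.

\section{Conclusions}
Every rational resonance of the oscillating pendulum occurs for every
direction of the excitation. Apart from finitely many frequencies, it
appears at the lowest order that symmetry allows. Odd resonances in
particular do not need a tilt. What the tilt does is to lower their
threshold from order $\sqrt\beta$ to order $\beta$, and to remove one
of their two attractors. At second order the thresholds are explicit
and hold at all frequencies below $m/n$, whereas at third order the
leading coefficient can vanish. These results are asymptotic in weak
damping, for a fixed resonance and frequency. The exact exponent at
the exceptional frequencies remains open.

\end{document}
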